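\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gb}{\overline G}
\newcommand{\ZN}{\overline Z^{(N)}}
\newcommand{\ein}{\epsilon_{\rm in}}
\newcommand{\ear}{\epsilon_{\rm ar}}
\newcommand{\Er}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ns}[1]{\|#1\|_*}
\newcommand{\tl}{\tilde\lambda}

\title{The Hydrodynamic Limit of Load-Balancing Networks at the Optimal Rate, Uniformly in the Number of Choices}
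\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ parallel FIFO queues under the $SQ(d)$ policy, which sends each job to the shortest of $d$ sampled queues. The value $d=\infty$ stands for join-the-shortest-queue. For fixed $d$ and sufficiently regular service distributions, the state is known to converge to the solution of the hydrodynamic PDE of Aghajani, Li and Ramanan. We prove a quantitative limit theorem for every service distribution on $(0,\infty)$, every exogenous arrival process and every $d\in\{1,2,\dots,\infty\}$. On a finite time interval, the error is at most a constant times the sum of $N^{-1/2}$, the error in the initial state and the error in the cumulative arrivals. The constant does not depend on $d$. In particular, join-the-shortest-queue has a hydrodynamic limit for arbitrary service times. We characterize this limit and show that the $SQ(d)$ limit lies within $O(\log d/d)$ of it. Both rates are optimal.
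\end{abstract}

\section{Introduction}

A dispatcher in a large server farm must decide how many queues to inspect before routing a job. Under $SQ(d)$ it inspects $d$ of them at random and picks the shortest. This family of policies runs from random routing ($d=1$) to join-the-shortest-queue (JSQ). Choosing $d$ for a network of a given size calls for an approximation that is accurate over the whole family, and for service times that need not be exponential.

Aghajani, Li and Ramanan \cite{ALR} introduced a system of integro-differential equations, the \emph{hydrodynamic PDE}, for general service times. Their main results \cite[Theorems 4.1 and 4.2]{ALR} state that it has a unique solution, which is the limit of the scaled state as $N\to\infty$. They take $d=2$, Poisson arrivals, and a service distribution with finite mean and bounded hazard rate. Their uniqueness proof rests on Gronwall's inequality and extends to any fixed $d$. However, the arrival rate at a queue has a Lipschitz constant of order $d^2$ as a function of the state, so the resulting constants grow exponentially with $d$. For JSQ the routing is discontinuous. The purpose of this paper is to remove the dependence on $d$, together with the assumptions on services and arrivals, and to obtain the optimal rate.

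\subsection{Prior Work}

For exponential service and fixed $d$, the limit is due to Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{Mit}. Graham \cite{Gra} proved chaoticity on path space, and Luczak and Norris \cite{LN} gave strong approximations. Still for exponential service, Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW} showed that subsequential limits satisfy the JSQ fluid equations whenever $d\to\infty$ with $N$. Bhamidi, Budhiraja and Dewaskar \cite{BBD} proved uniqueness and full convergence by writing these equations as a system of Skorokhod problems. These arguments use the fact that the queue lengths determine the departure rates.

For general service, the closest result is that of Aghajani and Ramanan \cite{AR}, who prove and extend the convergence theorem of \cite{ALR}. They allow any fixed $d$, renewal arrivals, and service distributions with finite mean, a locally bounded density and a mild condition on the hazard rate. They give no rate. Equilibrium questions for fixed $d$ are treated in \cite{BLP,AgR}, and for join-idle-queue in \cite{FS}. We know of no earlier transient limit theorem for JSQ that covers general service times, initial states and loads.

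\subsection{Our Contributions}

\begin{enumerate}
\item We formulate the hydrodynamic PDE for all service distributions and all $d\le\infty$. Its solution is unique and is a Lipschitz function of the initial state and the cumulative arrivals, in supremum norms and uniformly in $d$ (Theorem \ref{thm_stab}).
\item We prove convergence at rate $N^{-1/2}$, uniformly in $d$, for arbitrary arrival processes (Theorem \ref{thm_conv}).
\item We show that the limits for $SQ(d)$ and JSQ differ by $O(\log d/d)$ (Theorem \ref{thm_jsq}). Neither rate can be improved (Proposition \ref{prop_sharp}).
\end{enumerate}

The proof uses a single queue with state-dependent arrival rates, which is the cavity process of Bramson, Lu and Prabhakar \cite{BLP}. Its last deterministic step is a maximum principle, which plays the role of the Skorokhod map in \cite{BBD}. The main new ingredient is a bound on the effect that a change in the arrival rates has on a cohort of queues. The rates themselves are not stable uniformly in $d$, but the total flow out of each queue length is. We show that a cohort's share of this flow has bounded variation on the natural time scale, up to a controllable remainder.

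Section \ref{sec_model} describes the network and Section \ref{sec_pde} the limit equations. The results are stated in Section \ref{sec_main} and proved in Section \ref{sec_proofs}. Section \ref{sec_disc} lists some remaining questions.

\section{A Load Balancing Network}\label{sec_model}

\subsection{Model Description}

There are $N$ non-idling FIFO servers with unlimited waiting room. For $d<\infty$, an arriving job samples $d$ servers uniformly with replacement and joins a shortest sampled queue. For $d=\infty$ it joins a shortest queue among all $N$. Ties are broken uniformly. Jobs that arrive together are routed one at a time, after any departures at that instant. Let $E^{(N)}(t)$ be the number of arrivals in $(0,t]$ and $X^i(t)$ the number of jobs at server $i$. For a busy server, let $b^i(t)>0$ be the residual service time. We call $t+b^i(t)$ the \emph{deadline} of the current service.

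\subsection{Assumptions}

Fix a horizon $T<\infty$.

\begin{assumption}[Service distribution]\label{asm_G}
Jobs that enter service after time $0$ have i.i.d.\ service times with distribution function $G$, where $G(0)=0$. We write $\Gb=1-G$.
\end{assumption}

\begin{assumption}[Independence]\label{asm_ind}
These service times, the routing choices, and the pair formed by $E^{(N)}$ and the initial state $(X^i(0),b^i(0))_{i\le N}$ are independent.
\end{assumption}

Both assumptions are in force throughout. The distribution $G$ may have atoms or infinite mean.

\subsection{The State Descriptor}

A \emph{profile} is a family $z_\ell(r)=\PP\{X\ge\ell,\ b>r\}$, $\ell\ge1$, $r\ge0$, where $(X,b)$ is a random element of $\{0,1,\dots\}\times(0,\infty)$. Its mean queue length is $\langle z\rangle=\sum_\ell z_\ell(0)$. We put $\|z\|=\sup_{\ell,r}|z_\ell(r)|$, and $\|\cdot\|_t$ denotes a further supremum over the time interval $[0,t]$. The network is described by the profile
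\[
\ZN_\ell(t,r)=\frac1N\#\{i: X^i(t)\ge\ell,\ b^i(t)>r\}.
\]
The descriptor of \cite{ALR} is a conditional expectation of this one; see Remark \ref{rem_age}.

\section{A PDE Approximation}\label{sec_pde}

\subsection{Description of the Hydrodynamic PDE}

Let $\lambda\ge0$ be integrable on $[0,T]$, let $\Lambda(t)=\int_0^t\lambda$, and let $Z^0$ be a profile. Given profiles $Z(t,\cdot)$, put $S_0=1$, $S_\ell(t)=Z_\ell(t,0)$ and
\[
Q_m(t,r)=\begin{cases}\dfrac{Z_m(t,r)-Z_{m+1}(t,r)}{S_m(t)-S_{m+1}(t)}&\text{if $m\ge1$ and $S_m(t)>S_{m+1}(t)$,}\\[2mm]\Gb(r)&\text{otherwise.}\end{cases}
\]

\begin{definition}\label{def_pde}
Consider measurable functions $(Z,D,p)$ on $[0,T]$ with the following properties. Each $Z(t,\cdot)$ is a profile. For $\ell\ge1$, both $D_\ell$ and $D_\ell-D_{\ell+1}$ are nondecreasing, right-continuous and zero at $0$. Finally, $1=p_0\ge p_1\ge\dots\ge0$, and
\begin{equation}\label{eq_p}
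p_\ell=S_\ell^d\quad\text{if }d<\infty,\qquad\qquad p_\ell\,(1-S_\ell)=0\quad\text{if }d=\infty.
\end{equation}
The triple \emph{solves the hydrodynamic PDE} for $(d,\lambda,Z^0)$ if, for all $\ell\ge1$, $t\le T$ and $r\ge0$,
\begin{align}
Z_\ell(t,r)&=Z^0_\ell(t+r)+\int_{(0,t]}\Gb(t+r-u)\,dD_{\ell+1}(u)\notag\\
&\qquad+\int_0^t\lambda(u)\,(p_{\ell-1}-p_\ell)(u)\,Q_{\ell-1}(u,t+r-u)\,du,\label{eq_Z}\\
S_\ell(t)&=Z_\ell^0(0)-D_\ell(t)+D_{\ell+1}(t)+\int_0^t\lambda(u)\,(p_{\ell-1}-p_\ell)(u)\,du.\label{eq_S}
\end{align}
It is an \emph{$\eta$-solution} if the two sides of \eqref{eq_Z}, and those of \eqref{eq_S}, always differ by at most $\eta$. We often refer to $Z$ alone as the solution.
\end{definition}

\subsection{Interpretation and Special Cases}

Here $D_\ell$ counts departures from queues of length at least $\ell$, and $p_\ell$ is the fraction of arrivals that join such queues. The function $Q_m$ is the tail of the residual service time at a queue whose length has just risen from $m$ to $m+1$. Under JSQ, a positive flow can pass through a length $m$ that holds no mass. The definition then sets $Q_m=\Gb$, which says that these queues have only just begun a service.

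For $d=2$ and $D_\ell(t)=-\int_0^t\partial_rZ_\ell(u,0)du$, equations \eqref{eq_Z}--\eqref{eq_S} are those of \cite{ALR}. For exponential service and $Z_\ell(t,r)=e^{-r}S_\ell(t)$, they reduce to $S_\ell'=\lambda(p_{\ell-1}-p_\ell)-(S_\ell-S_{\ell+1})$. When $d=\infty$, this is the system of \cite{BBD}, with reflection terms $\int\lambda p_\ell$.

\section{Main Results}\label{sec_main}

Let $K\ge1$ satisfy $\langle Z^0\rangle+\Lambda(T)\le K$. In this section, \emph{$C$ depends only on $G$, $K$ and $T$}.

\subsection{Uniqueness and Stability of the Solution to the PDE}

\begin{theorem}\label{thm_stab}
For every $d\in\{1,2,\dots,\infty\}$, the hydrodynamic PDE for $(d,\lambda,Z^0)$ has a solution, and its first component $Z^{[d]}$ is unique. If $\tilde Z$ is an $\eta$-solution for $(d,\tl,Z^0)$ and $\tilde\Lambda(t)=\int_0^t\tl$, then
\begin{equation}\label{eq_stab}
\|\tilde Z-Z^{[d]}\|_T\le C\big(\eta+\|\tilde\Lambda-\Lambda\|_T\big).
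\end{equation}
\end{theorem}

A solution with initial profile $\tilde Z^0$ is a $\|\tilde Z^0-Z^0\|$-solution for $Z^0$. Thus \eqref{eq_stab} includes Lipschitz dependence on the initial profile.

\subsection{Convergence of the State Descriptor}

Define the errors in the data by
\[
\ein=\|\ZN(0,\cdot)-Z^0\|,\qquad \ear=\|E^{(N)}/N-\Lambda\|_T .
\]

\begin{theorem}\label{thm_conv}
For every $N\ge1$ and $d\in\{1,2,\dots,\infty\}$,
\begin{equation}\label{eq_conv}
\|\ZN-Z^{[d]}\|_T\le C\Big(\ein+\ear+\frac{\zeta}{\sqrt N}\Big),
\end{equation}
where $\zeta\ge0$ satisfies $\E[\zeta^4]\le1$, conditionally on the initial state and the arrival process.
\end{theorem}

For Poisson arrivals of rate $N\lambda(\cdot)$, Doob's inequality gives $\E\ear\le2\sqrt{K/N}$. The expected error is then at most $C(\E\ein+N^{-1/2})$. In general, if $\ein+\ear\to0$ almost surely, the Borel--Cantelli lemma shows that the error tends to zero almost surely along any sequence $d=d_N$.

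\begin{remark}\label{rem_age}
In \cite{ALR} the state is given by the ages $a^i(t)$ of the jobs in service. Given the initial lengths and ages and the arrival process, the initial residual times are independent with tails $\Gb(a^i(0)+\cdot)/\Gb(a^i(0))$. The descriptor is
\[
Z^{\rm age}_\ell(t,r)=\frac1N\sum_{i:X^i(t)\ge\ell}\frac{\Gb(a^i(t)+r)}{\Gb(a^i(t))}.
\]
Condition on the initial lengths and ages and on $E^{(N)}$. Then $Z^{\rm age}(t,\cdot)$ is the conditional expectation of $\ZN(t,\cdot)$ given the routings and departures up to time $t$. Quadrants form a Vapnik--Chervonenkis class, so $\|\ZN(0,\cdot)-Z^{\rm age}(0,\cdot)\|$ has $L^4$ norm $O(N^{-1/2})$ by the maximal inequality for independent summands \cite{Pol}. Jensen's and Doob's inequalities now give
\[
\big(\E\|Z^{\rm age}-Z^{[d]}\|_T^4\big)^{1/4}\le C\big(\|Z^{\rm age}(0,\cdot)-Z^0\|+\ear+N^{-1/2}\big).
\]
For a continuous profile $Z^0$, pointwise convergence at time $0$ is uniform by monotonicity. Hence this bound contains the convergence statement of \cite[Theorem 4.2]{ALR}.
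\end{remark}

\subsection{Many Choices and Optimality of the Rates}

\begin{theorem}\label{thm_jsq}
For $2\le d<\infty$, we have $\|Z^{[d]}-Z^{[\infty]}\|_T\le C\log d/d$.
\end{theorem}

Thus every sequence $d_N\to\infty$ has the same hydrodynamic limit as JSQ, whatever the service distribution.

\begin{proposition}\label{prop_sharp}
(a) There are data with $\ein=0$ and Poisson arrivals of rate $N\lambda$ such that $\E\|\ZN-Z^{[d]}\|_1^2\ge1/(8N)$ for all $G$, $N$ and $d$.

(b) There are $G$, $\lambda$, $Z^0$ and $c>0$ such that $\|Z^{[d]}-Z^{[\infty]}\|_{1/3}\ge c\log d/d$ for all $2\le d<\infty$.
\end{proposition}

\subsection{Typical Queue Length Distribution}

\begin{corollary}\label{cor_chaos}
If the initial state is exchangeable given $E^{(N)}$, then for $t\le T$, $k\le N$ and $\ell_1,\dots,\ell_k\ge1$,
\[
\Big|\PP\{X^1(t)\ge\ell_1,\dots,X^k(t)\ge\ell_k\}-\prod_{j=1}^kZ^{[d]}_{\ell_j}(t,0)\Big|\le Ck\big(\E\ein+\E\ear+N^{-1/2}\big).
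\]
\end{corollary}

\section{Proofs of Main Theorems}\label{sec_proofs}

Sections \ref{sec_prelim}--\ref{sec_local} establish stability on a short interval for finite $d$. Section \ref{sec_global} deduces Theorems \ref{thm_stab} and \ref{thm_jsq}. Section \ref{sec_prob} shows that the network is close to an $\eta$-solution with small $\eta$, and Section \ref{sec_examples} gives the lower bounds.

\subsection{Preliminary Estimates}\label{sec_prelim}

In Sections \ref{sec_prelim}--\ref{sec_local}, $d$ is finite, and \emph{$C$ and $O(\cdot)$ depend on $K$ only}. Let $L=\lceil4K\rceil$. Call an $\eta$-solution on an interval \emph{regular} if $\int\lambda\le K$ and $S_L\le1/2$ there. Summing \eqref{eq_S} over $\ell\le L$ gives $LS_L\le\langle Z^0\rangle+\Lambda(T)+L\eta$. So an $\eta$-solution is regular if $\langle Z^0\rangle+\Lambda(T)\le K$ and $\eta\le1/4$.

Put $f(s)=ds^{d-1}$ and $\varphi(a,b)=\int_0^1f(\theta a+(1-\theta)b)\,d\theta$. Then $(a-b)\varphi(a,b)=a^d-b^d$, and $\varphi$ is nondecreasing in each variable. On $[0,1/2]$ we have $f\le1$ and $f'\le3$. Define
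\[
\rho_m=\varphi(S_m,S_{m+1}),\qquad\alpha_m=\lambda\rho_m,\qquad m\ge0 .
\]
Thus $\alpha_m$ is the arrival rate at a queue of length $m$. For a regular $\eta$-solution,
\begin{equation}\label{eq_order}
\rho_m\le f(S_m)\le\rho_{m-1}\quad(m\ge1),\qquad\qquad f(S_m)\le1\quad(m\ge L).
\end{equation}
When two systems are compared, $\Delta h$ means $\tilde h-h$.

\begin{lemma}\label{lem_rate}
Let $S,\tilde S$ be nonincreasing sequences in $[0,1]$ with $\sup_\ell|\Delta S_\ell|\le\varepsilon$. Put $k_m(\varepsilon)=\int_0^1f'(\theta S_m+(1-\theta)S_{m+1}+\varepsilon)\,d\theta$. For $m\ge1$:
\begin{enumerate}
\item[(a)] $(S_m-S_{m+1})|\Delta\rho_m|\le4\varepsilon\max(\rho_{m-1},\tilde\rho_{m-1})$;
\item[(b)] $|\Delta\rho_m|\le\varepsilon k_m(\varepsilon)$ and $(S_m-S_{m+1})k_m(\varepsilon)\le f(S_m+\varepsilon)$;
\item[(c)] if $j<m$ and $S_j-S_m\ge4\varepsilon$, then $(S_j-S_{m+1})k_m(\varepsilon)\le4\rho_j$.
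\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $(S_m-S_{m+1})\Delta\rho_m=\Delta(S_m^d-S_{m+1}^d)-\tilde\rho_m\Delta(S_m-S_{m+1})$, and use the mean value theorem and the first part of \eqref{eq_order}. Part (b) follows from the monotonicity of $f'$ and direct integration. For (c), the midpoint of $[S_{j+1},S_j]$ exceeds $S_m+\varepsilon$ by at least $(S_j-S_m)/4$. Convexity of $f$ gives
\[
\rho_j\ge f(S_m+\varepsilon)+\tfrac14(S_j-S_m)f'(S_m+\varepsilon).
\]
Combine this with (b) and $k_m(\varepsilon)\le f'(S_m+\varepsilon)$.
\end{proof}

For a row vector $y=(y_m)_{m\ge0}$, write $y_{\le m}=\sum_{j\le m}y_j$, $y_{<m}=y_{\le m}-y_m$, $y_{-1}=0$ and $\ns y=\sup_m|y_{\le m}|$. Vector inequalities are coordinatewise, and $\one_k$ is the $k$th unit vector. Let $P=P(s,t)$ be the transition matrix of the pure birth chain with rates $\alpha_m(\cdot)$, so that $\partial_t(yP)_{\le m}=-\alpha_m(yP)_m$. The rates are nonincreasing in $m$. Chains started at $j$ and $j-1$ can therefore be coupled so that their difference stays in $\{0,1\}$. This gives
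\begin{equation}\label{eq_P}
(\one_jP)_{\le m}\le(\one_{j-1}P)_{\le m},\qquad P_{j,m}\le P_{j-1,m}+P_{j-1,m-1},\qquad\ns{yP}\le\ns y,
\end{equation}
where the last bound follows from the first by summation by parts.

Say that a function $g$ is \emph{$(a,\beta)$-controlled} if $|g(t)-g(s)|\le a(1+\int_s^t\beta)$ for all $s\le t$. For this it suffices that $|g(t)-g(s)|\le a$ whenever $\int_s^t\beta\le1$.

\begin{lemma}\label{lem_lin}
Let $\beta_m\ge0$ be integrable on $[\sigma,t_1]$, with $\int\sup_{m\ge L}\beta_m\le K$. Let $u$ be measurable with $\ns u$ bounded, and suppose that
\[
u_{\le m}(t)=g_m(t)-\int_\sigma^t\beta_mu_m,\qquad m\ge0,
\]
where $|g_m(\sigma)|\le a$ and $g_m$ is $(a,\beta_m)$-controlled. Then $\ns u\le Ca$ on $[\sigma,t_1]$.
\end{lemma}

\begin{proof}
Put $B(s)=\int_s^t\beta_m$. Since $u_m=u_{\le m}-u_{<m}$, variation of constants gives
\[
u_{\le m}(t)=e^{-B(\sigma)}g_m(t)+\int_\sigma^t\beta_m(s)e^{-B(s)}\big(g_m(t)-g_m(s)+u_{<m}(s)\big)\,ds.
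\]
As $e^{-B}(2+B)+\int_0^Be^{-x}(1+x)dx=2$, we get $\sup|u_{\le m}|\le2a+\sup|u_{<m}|$. This settles $m\le L$. For $m>L$ we have $|u_{\le m}(t)|\le(2+K)a+2\int_\sigma^t\beta_m\ns u$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{The Cavity Queue}\label{sec_cavity}

The \emph{cavity queue} of an $\eta$-solution is a single FIFO queue with initial profile $Z^0$ and service distribution $G$, which receives arrivals at rate $\alpha_m(t)$ when its length is $m$. Let $\hat Z(t,\cdot)$ be its profile. Let $\hat D_\ell(t)$ be its mean number of departures from lengths at least $\ell$ during $(0,t]$.

For either $(Z,D)$ or $(\hat Z,\hat D)$, put $x_m(t)=S_m(t)-S_{m+1}(t)$ for $m\ge0$. For $m\ge1$ and $\tau\ge t$, put
\[
x_m(t,\tau)=(Z_m-Z_{m+1})(t,\tau-t),\qquad c_m=D_m-D_{m+1},\qquad i_m(t)=c_{m+1}(t)+1_{\{m=1\}}\int_0^t\alpha_0x_0,
\]
and let these three quantities vanish for $m=0$. Thus $c_m$ counts departures from length $m$, and $i_m$ counts services begun at length $m$. With $x^0$ computed from $Z^0$, we have
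\begin{align}
x_{\le m}(t)&=x^0_{\le m}+c_{m+1}(t)-\int_0^t\alpha_mx_m,\label{eq_x}\\
x_{\le m}(t,\tau)&=x^0_{\le m}(\tau)+\int_{(0,t]}\Gb(\tau-u)\,di_{\le m}(u)-\int_0^t\alpha_m(u)x_m(u,\tau)\,du.\label{eq_xt}
\end{align}
For the cavity queue these hold exactly, by counting transitions and taking expectations. For the $\eta$-solution they hold up to $2\eta$, by \eqref{eq_Z}, \eqref{eq_S} and $\lambda(p_m-p_{m+1})=\alpha_mx_m$.

\begin{lemma}\label{lem_cav}
There is $\gamma_1>0$, depending only on $K$, with the following property. If $G(\delta)\le\gamma_1$, then every regular $\eta$-solution on $[0,\delta]$ satisfies $\|Z-\hat Z\|_\delta\le C\eta$, and $c_{\le m}-\hat c_{\le m}$ is $(C\eta,\alpha_m)$-controlled for every $m$.
\end{lemma}

\begin{proof}
In this proof $x,c,i$ denote the differences between the two versions. They satisfy \eqref{eq_x}--\eqref{eq_xt} with $x^0=0$, up to $O(\eta)$. For $\sigma\le t$ define
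\begin{equation}\label{eq_kappa}
\kappa(\sigma,t)=\int_{(0,\sigma]}di(u)P(u,t),
\end{equation}
which is zero for $\sigma\le0$. For fixed $\tau$, the vector $\int_{(0,t]}\Gb(\tau-u)\,di(u)P(u,t)$ solves \eqref{eq_xt} exactly. Lemma \ref{lem_lin} therefore gives, in the norm $\ns\cdot$,
\begin{equation}\label{eq_rep0}
x(t,\tau)=\kappa(t,t)-\int\kappa((\tau-v)\wedge t,t)\,G(dv)+O(\eta).
\end{equation}
Let $z(t)=\kappa(t,t)+x_0(t)\one_0$, $e=z-x$ and $z^*=\sup_{t\le\delta}\ns{z(t)}$. The last quantity is finite, because the total variations of the $i_m$ have a finite sum. By \eqref{eq_P}, $\ns{\kappa(\sigma,t)}\le\ns{\kappa(\sigma,\sigma)}\le2z^*$. Taking $\tau=t$ in \eqref{eq_rep0} gives $\ns e\le2G(\delta)z^*+C\eta$.

From \eqref{eq_kappa} and the case $m=0$ of \eqref{eq_x} we obtain the first identity below. Subtracting \eqref{eq_x} gives the second:
\[
z_{\le m}=c_{\le m+1}-\int_0^\cdot\alpha_mz_m+O(\eta),\qquad
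c_{\le m}=e_{\le m}+\int_0^\cdot\alpha_me_m+O(\eta).
\]
Since $\alpha_{m+1}\le\alpha_m$, both $c_{\le m}$ and $c_{\le m+1}$ are $(CG(\delta)z^*+C\eta,\alpha_m)$-controlled. Lemma \ref{lem_lin} yields $z^*\le CG(\delta)z^*+C\eta$, so $z^*\le C\eta$ if $\gamma_1$ is small. This proves the second assertion. The first follows from \eqref{eq_rep0}, because $x_{\le m}(t,\tau)$ is the difference of the two versions of $(Z_1-Z_{m+1})(t,\tau-t)$ and profiles vanish as $m\to\infty$.
\end{proof}

\subsection{Stability on a Short Interval}\label{sec_local}

\begin{proposition}\label{prop_local}
There is $\gamma>0$, depending only on $K$, such that the following holds when $G(\delta)\le\gamma$. Let $Z,\tilde Z$ be regular $\eta$-solutions on $[0,\delta]$ for $(d,\lambda,Z^0)$ and $(d,\tl,Z^0)$, where $Z^0$ is any profile. Suppose that either
\begin{enumerate}
\item[(I)] $\tl=\lambda$, or
\item[(II)] both are exact solutions, $\lambda/2\le\tl\le2\lambda$ and $\|\Delta\Lambda\|_\delta\le\eta$.
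\end{enumerate}
Then $\|\Delta Z\|_\delta\le C\eta$.
\end{proposition}

\begin{proof}
We may assume $\eta>0$. Take $\gamma\le\min(\gamma_1,1/2)$; no constant below depends on $\gamma$. The hypotheses are symmetric in the two systems, so each statement about the first also holds for the second. From now on $x,c,i$ refer to the \emph{cavity queue}, and $\kappa$ is defined from this $i$ by \eqref{eq_kappa}. The symbols $S,\rho,\alpha$ still refer to the $\eta$-solution. By Lemma \ref{lem_cav}, $x_{\le m}=1-S_{m+1}+O(\eta)$, with no error in case (II).

\medskip\noindent\emph{Step 1: Decomposition.}
During a service, the length of the cavity queue evolves according to $P$, independently of the service time. For $k\ge1$ let $F_k(du)=\PP\{X=k,\ b\in du\}$, where $(X,b)$ has profile $Z^0$. The job in service at time $0$ contributes
\[
c^o(t)=\sum_k\int_{(0,t]}\one_kP(0,u)F_k(du),\qquad o(t,\tau)=\sum_kF_k(\tau,\infty)\,\one_kP(0,t)
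\]
to $c(t)$ and $x(t,\tau)$, respectively. Adding the later services gives
\begin{equation}\label{eq_rep}
x(t,\tau)=o(t,\tau)+\kappa(t,t)-\int\kappa((\tau-v)\wedge t,t)\,G(dv).
\end{equation}
Let $c^n=c-c^o$. We let the birth chain of each later service run on after that service has ended. The mass of these continued chains is
\begin{equation}\label{eq_e}
e(t)=\int_{(0,t]}dc^n(u)P(u,t)=\int\kappa(t-v,t)\,G(dv).
\end{equation}
Put $z(t)=x(t)+e(t)=x_0(t)\one_0+o(t,t)+\kappa(t,t)$. Then $e\le\gamma z$, so
\begin{equation}\label{eq_ez}
0\le e\le2\gamma x,\qquad z\le2x.
\end{equation}
The first expression in \eqref{eq_e}, and then \eqref{eq_x}, give
\begin{align}
c_{\le m}(t)&=c^o_{\le m}(t)+e_{\le m}(t)+\int_0^t\alpha_me_m,\label{eq_c}\\
x_{\le m}(t)&=x^0_{\le m}+c^o_{m+1}(t)+e_{m+1}(t)+\int_0^t(\alpha_{m+1}e_{m+1}-\alpha_mz_m).\label{eq_flux}
\end{align}
Set $\omega_k=x^0_k$ for $k<L$ and $\omega_k=1$ for $k\ge L$. The measure $\Gamma=\sum_{k\ge1,\,\omega_k>0}F_k/\omega_k$ has mass at most $L$. We shall bound the finite quantity
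\[
\Er(t)=\eta+\sup_{s\le t}\Big(\sup_\ell|\Delta S_\ell(s)|+\ns{\Delta e(s)}+\ns{\Delta c^o(s)}\Big).
\]
Fix $t_1\le\delta$ and write $\Er=\Er(t_1)$. On $[0,t_1]$ we have $\ns{\Delta x}+\ns{\Delta z}\le C\Er$. With $\bar\alpha=(\alpha+\tilde\alpha)/2$,
\begin{equation}\label{eq_da}
\Delta\alpha_m=\tl\Delta\rho_m+\rho_m\Delta\lambda,\qquad \tl|\Delta\rho_m|+\rho_m|\Delta\lambda|\le C\bar\alpha_m .
\end{equation}
Call a function on a subinterval of $[0,t_1]$ \emph{$m$-negligible} if its primitive is $(C\Er,\bar\alpha_m)$-controlled.

\medskip\noindent\emph{Step 2: The terms containing $\Delta\lambda$.}
These vanish in case (I), so consider case (II). Integration by parts gives
\begin{equation}\label{eq_ibp}
\Big|\int_s^th\,\Delta\lambda\Big|\le2\eta\Big(\sup_{[s,t]}|h|+\operatorname{Var}_{[s,t]}h\Big).
\end{equation}
For bounded $h$ it is enough to bound the variation in one direction. We claim that for $m\ge1$,
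\begin{equation}\label{eq_dl}
\Big|\int_s^tS_m^d\,\Delta\lambda\Big|+\Big|\int_s^t\rho_me_m\,\Delta\lambda\Big|\le C\eta\Big(1+\int_s^t\lambda f(S_m)\Big).
\end{equation}
We have $dS_m=\alpha_{m-1}x_{m-1}du-dc_m$ and $\sum_j\rho_jx_j=1$. Hence $\rho_m$ jumps only downwards, and its upward variation satisfies
\begin{equation}\label{eq_drho}
(d\rho_m)^+\le\lambda k_m(0)(\rho_{m-1}x_{m-1}+\rho_mx_m)\,du\le\lambda k_m(0)\,du.
\end{equation}
By convexity and right-continuity, $d(S_m^d)\le f(S_m)(\lambda\,du-dc_m)$. So the upward variation of $S_m^d$ on $[s,t]$ and $\int_{(s,t]}f(S_m)\,dc_m$ are both at most $1+\int_s^t\lambda f(S_m)$. Next, $e_m\le x_m$ and $de_m\le dc_m+\lambda\,du$. Lemma \ref{lem_rate}(b) and \eqref{eq_drho} give
\[
d(\rho_me_m)=e_m(u-)\,d\rho_m+\rho_m(u)\,de_m\le f(S_m)(2\lambda\,du+dc_m).
\]
Both $S_m^d$ and $\rho_me_m$ lie in $[0,1]$, so \eqref{eq_dl} follows from \eqref{eq_ibp}.

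\medskip\noindent\emph{Step 3: The function $z_m\Delta\alpha_m$ is $m$-negligible.}
Write
\[
\Delta(\alpha_{m+1}e_{m+1})=\tilde\alpha_{m+1}\Delta e_{m+1}+e_{m+1}\tl\Delta\rho_{m+1}+\rho_{m+1}e_{m+1}\Delta\lambda .
\]
Since $e_{m+1}\le S_{m+1}-S_{m+2}+C\eta$, Lemma \ref{lem_rate}(a) and \eqref{eq_da} bound the first two terms by $C\Er\bar\alpha_m$. The third is $m$-negligible by \eqref{eq_dl}, because $\lambda f(S_{m+1})\le\alpha_m$. Now \eqref{eq_flux} shows that $\Delta(\alpha_mz_m)$ is $m$-negligible. So is $z_m\Delta\alpha_m=\Delta(\alpha_mz_m)-\tilde\alpha_m\Delta z_m$.

\medskip\noindent\emph{Step 4: Cohorts.}
A \emph{cohort} is a function $y(t)=y(\sigma)P(\sigma,t)$ on $[\sigma,t_1]$, where $y(\sigma)\ge0$ has total mass at most $2$ and $y_m(\sigma)\le z_m(\sigma)$ for $m<L$. We claim that
\begin{equation}\label{eq_cohort}
y_m\Delta\alpha_m\text{ is $m$-negligible, for every cohort $y$ and every $m$.}
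\end{equation}
For $m\ge L$ we have $|\Delta\rho_m|\le3\Er$. In case (II), $y_m$ decreases at rate at most $2\lambda$ and $\rho_m$ increases at rate at most $3\lambda$, so $y_m\rho_m$ has variation at most $C$. The claim then follows from \eqref{eq_da} and \eqref{eq_ibp}.

Now fix $m<L$, and an interval $[s,t]\subset[\sigma,t_1]$ with $\int_s^t\bar\alpha_m\le1$. We must show that $|\int_s^ty_m\Delta\alpha_m|\le C\Er$. Put $R(u)=\int_s^u\alpha_m\le2$, and write $w^\downarrow_j=w_{j+1}$ for a vector $w$. The part of $z$ that descends from $z(\sigma)$ is
\[
V(u)=\Big[z(\sigma)P(\sigma,u)-\int_{(\sigma,u]}dc^o(v)P(v,u)\Big]+\int_{(\sigma,u]}dc^{o\downarrow}(v)P(v,u).
\]
Indeed, \eqref{eq_x} and \eqref{eq_e} give $z(u)-V(u)=\int_{(\sigma,u]}dc^{n\downarrow}(v)P(v,u)\ge0$. The bracket is nonnegative because $z(\sigma)\ge o(\sigma,\sigma)$. With \eqref{eq_P}, this gives, for $j\le m$,
\begin{gather}
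0\le V\le z,\qquad y_{\le j}\le V_{\le j},\qquad y_m\le V_m+V_{m-1},\label{eq_V1}\\
dV_{\le j}=dc^o_{j+1}-\alpha_jV_j\,du,\qquad dc^o_j(u)\le V_{\le m}(u)\,\Gamma(du).\label{eq_V2}
\end{gather}
For the last inequality, note that $V$ can only decrease when $\sigma$ is replaced by $0$. Applying \eqref{eq_V1} with $\sigma=0$ and $y(0)=\omega_k\one_k$ thus gives $\omega_kP_{k,j}(0,u)\le V_{\le m}(u)$ for $k\le j$, as required. Note also that $V_{\le m}\exp R$ and $(z_m-V_m)\exp R$ are nondecreasing.

We first show that, with $0/0=0$,
\begin{equation}\label{eq_drain}
\int_s^t\frac{\alpha_jV_j}{V_{\le m}}\le C,\qquad j<m.
\end{equation}
For $\iota>0$, the function $h=1/(\iota+V_{\le m}\exp R)$ is nonincreasing, so $d(hV_{\le j})\le h\,dV_{\le j}$. By \eqref{eq_V2},
\[
\int_s^th\,\alpha_jV_j\le h(s)V_{\le j}(s)+\int_{(s,t]}h\,dc^o_{j+1}\le1+L.
\]
Letting $\iota\downarrow0$ proves \eqref{eq_drain}.

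Next write $y_m=qz_m+\varrho$, where
\[
q=\frac{y_{\le m}}{z_m+V_{<m}+\Er}\in[0,1],\qquad\varrho=q(V_{<m}+\Er)-y_{<m}.
\]
The numerator of $q$ is nonincreasing. Its denominator equals $(z_m-V_m)+V_{\le m}+\Er$, which becomes nondecreasing when multiplied by $\exp R$. Hence $q\exp(-R)$ is nonincreasing, and $q$ has variation at most $C$ on $[s,t]$. Step 3 and integration by parts give
\[
\Big|\int_s^tq\,z_m\Delta\alpha_m\Big|\le C\Er .
\]

It remains to treat $\varrho$. Put $W=z_m+z_{m-1}$. By \eqref{eq_V1}, $|\varrho|\le W$ and $|\varrho|\le V_{<m}+\Er$. Also $V_{\le m}\le V_{<m}+W$. Therefore
\[
|\varrho|\le\Er+\min(W,V_{<m})\le\Er+\sum_{j<m}V_j\min\Big(1,\frac{2W}{V_{\le m}}\Big).
\]
If $S_j-S_m<4\Er$, then $V_j\le2x_j\le C\Er$. Otherwise $W\le2(S_{m-1}-S_{m+1})+C\eta\le C(S_j-S_{m+1})$, and Lemma \ref{lem_rate}(b),(c) give $W|\Delta\rho_m|\le C\Er\rho_j$. Using \eqref{eq_da}, we conclude that
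\[
|\varrho|\,\tl|\Delta\rho_m|\le C\Er\Big(\bar\alpha_m+\sum_{j<m}\frac{\alpha_jV_j}{V_{\le m}}\Big).
\]
By \eqref{eq_drain}, the integral of this over $[s,t]$ is at most $C\Er$. This proves \eqref{eq_cohort} in case (I).

In case (II) we must also bound $\int_s^t\varrho\rho_m\Delta\lambda$. The part $q\Er$ of $\varrho$ contributes at most $C\Er$, by \eqref{eq_da}. By \eqref{eq_ibp}, it then suffices to bound the suprema and variations of $V_{<m}\rho_m$ and $y_{<m}\rho_m$ by $C$, for $m\ge1$. We have $\rho_jx_{\le j}\le\sum_k\rho_kx_k=1$ for all $j$. Hence $\rho_mV_{\le m}\le2$, and
\[
x_{\le m}(\rho_{m-1}x_{m-1}+\rho_mx_m)\le2(x_{m-1}+x_m).
\]
Now \eqref{eq_drho} and Lemma \ref{lem_rate}(c), with $\varepsilon=0$ and $j=m-1$, give $V_{\le m}(d\rho_m)^+\le16\alpha_{m-1}du$. By \eqref{eq_V1}--\eqref{eq_drain}, the upward variation of either function is at most
\[
\int_s^tV_{<m}(d\rho_m)^++\int_{(s,t]}\rho_m\,dc^o_m\le16\sum_{j<m}\int_s^t\frac{\alpha_jV_j}{V_{\le m}}+2L\le C.
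\]
This proves \eqref{eq_cohort}.

\medskip\noindent\emph{Step 5: Residual times.}
Let $y$ and $\tilde y$ be cohorts of the two systems, both starting at $\sigma$. Then
\[
\Delta y_{\le m}(t)=\Delta y_{\le m}(\sigma)-\int_\sigma^t\bar\alpha_m\Delta y_m-\frac12\int_\sigma^t(y_m+\tilde y_m)\Delta\alpha_m .
\]
As $t_1$ was arbitrary, \eqref{eq_cohort} and Lemma \ref{lem_lin} give $\ns{\Delta y(t)}\le C(\ns{\Delta y(\sigma)}+\Er(t))$.

First take $y(0)=\tilde y(0)=\omega_k\one_k$. By continuity in $u$, we get $\omega_k\ns{\one_k\Delta P(0,u)}\le C\Er(u-)$ for $u>0$. Hence
\begin{equation}\label{eq_old}
\ns{\Delta c^o(t)}\le C\int_{(0,t]}\Er(u-)\,\Gamma(du),\qquad\ns{\Delta o(t,\tau)}\le C\Er(t).
\end{equation}
Next take the cohorts $\kappa(\sigma,\cdot)$ and $\tilde\kappa(\sigma,\cdot)$. Since $\kappa(\sigma,\sigma)=z(\sigma)-x_0(\sigma)\one_0-o(\sigma,\sigma)$, we get $\ns{\Delta\kappa(\sigma,t)}\le C\Er(t)$. By \eqref{eq_e}, \eqref{eq_rep} and Lemma \ref{lem_cav},
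\begin{equation}\label{eq_new}
\ns{\Delta e(t)}\le C\gamma\Er(t),\qquad\|\Delta Z\|_t\le C\Er(t).
\end{equation}

\medskip\noindent\emph{Step 6: Queue lengths.}
Put
\[
B=\eta+\gamma\Er(t_1)+\int_{(0,t_1]}\Er(u-)\big(\Gamma(du)+\lambda(u)du\big).
\]
By Step 5, $\ns{\Delta e}+\ns{\Delta c^o}\le CB$ on $[0,t_1]$. We claim that
\begin{equation}\label{eq_goal}
|\Delta S_\ell|\le CB\quad\text{on }[0,t_1],\text{ for all }\ell.
\end{equation}
For $m\ge L$, the difference of the integrands in \eqref{eq_flux} is
\[
\tl\,\Delta(\rho_{m+1}e_{m+1}-\rho_mz_m)+(\rho_{m+1}e_{m+1}-\rho_me_m-S_m^d+S_{m+1}^d)\Delta\lambda.
\]
The first term is $O(\lambda(u)\Er(u))$ at time $u$. The second has integral $O(\eta)$, by \eqref{eq_dl} and \eqref{eq_order}. This proves \eqref{eq_goal} for $\ell>L$.

For the remaining $\ell$ we use a maximum principle. Let $H_\ell=S_1+\dots+S_\ell$ and $H_0=0$. For $1\le\ell\le L$, summing \eqref{eq_S} gives
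\[
H_\ell(t)=H_\ell(0)-(D_1-D_{\ell+1})(t)+\Lambda(t)-\int_0^t\lambda S_\ell^d+O(\eta).
\]
Use Lemma \ref{lem_cav} to replace $D_1-D_{\ell+1}$ by $c_{\le\ell}$, and then apply \eqref{eq_c} and \eqref{eq_dl}. For $s\le t\le t_1$ this yields
\begin{equation}\label{eq_H}
\Delta H_\ell(t)-\Delta H_\ell(s)\le C_1B+\int_s^t\tl\Psi,\qquad
\Psi=-\Delta(S_\ell^d)-\Delta(\rho_\ell e_\ell)+C_1\eta\big(f(S_\ell)+\tilde\rho_\ell\big),
\end{equation}
with $C_1=C_1(K)$. We show that, for some $C_2=C_2(K)>2$,
\begin{equation}\label{eq_sign}
\Delta S_\ell\ge C_2B\ \text{ and }\ \Delta S_{\ell+1}\le\tfrac12\Delta S_\ell\quad\Longrightarrow\quad\Psi\le0.
\end{equation}
Write $a=S_\ell$, $b=S_{\ell+1}$ and $\psi=\varphi(\tilde a,a)$. Then $\Delta(S_\ell^d)=\psi\,\Delta S_\ell$ and $\rho_\ell\le f(a)\le\psi$. Since $\tilde b\le(a+\tilde a)/2$, we also have $\tilde\rho_\ell\le\varphi(\tilde a,(a+\tilde a)/2)\le2\psi$. If $\tilde b\ge b$, then $\Delta\rho_\ell\ge0$. If $\tilde b<b$, then $\tilde\rho_\ell\ge\varphi(a,\tilde b)$ and $(a-\tilde b)\varphi(a,\tilde b)\ge(a-b)\rho_\ell$. In both cases $(a-b)(\Delta\rho_\ell)^-\le\Er\rho_\ell$. By \eqref{eq_ez}, $e_\ell\le2\gamma(a-b)+C\eta$, so
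\[
\Delta(\rho_\ell e_\ell)=\tilde\rho_\ell\Delta e_\ell+e_\ell\Delta\rho_\ell\ge-CB\psi-(2\gamma\Er+C\eta)\rho_\ell\ge-CB\psi.
\]
Thus $\Psi\le\psi(CB-\Delta S_\ell)$, which proves \eqref{eq_sign}.

Let $M_\ell=\sup_{[0,t_1]}\Delta H_\ell$, $\mu_\ell=M_\ell-M_{\ell-1}$ and $A=C_1+2$. Suppose that $\mu_\ell>2\mu_{\ell+1}^++(3A+C_2)B$ for some $1\le\ell\le L$. Call a time $u$ \emph{high} if $\Delta H_\ell(u)>M_\ell-AB$. At a high time,
\[
\Delta S_\ell\ge\mu_\ell-AB\ge C_2B,\qquad\Delta S_{\ell+1}\le\mu_{\ell+1}+AB\le\tfrac12\Delta S_\ell,
\]
so $\Psi\le0$. Time $0$ is not high, since $\Delta S_\ell(0)\le2\eta$. Choose $t$ with $\Delta H_\ell(t)>M_\ell-B$. Apply \eqref{eq_H} along times $s\le t$ that are not high and that tend to the supremum of all such times. This gives $(A-1)B\le C_1B$, a contradiction.

Hence $\mu_\ell\le2\mu_{\ell+1}^++CB$ for $1\le\ell\le L$. We already know that $\mu_{L+1}\le\sup\Delta S_{L+1}\le CB$. Downward induction gives $\mu_\ell\le CB$, and so $M_\ell\le CB$. By symmetry, $|\Delta H_\ell|\le CB$ for $\ell\le L$. This proves \eqref{eq_goal}.

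\medskip\noindent\emph{Step 7: Conclusion.}
We have shown that $\Er(t_1)\le CB$. Choose $\gamma$ with $C\gamma\le1/2$. Then
\[
\Er(t)\le C\eta+C\int_{(0,t]}\Er(u-)\big(\Gamma(du)+\lambda(u)du\big),\qquad t\le\delta.
\]
Iterating this inequality produces integrals over strictly ordered times, and the $n$th of them has mass at most $(L+K)^n/n!$. Thus $\Er(\delta)\le C\eta$, and \eqref{eq_new} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm_stab} and \ref{thm_jsq}}\label{sec_global}

Constants may now depend on $G$ and $T$ as well. Since $G(0)=0$, we can fix $\delta>0$ with $G(\delta)\le\gamma$. Partition $[0,T]$ into $\lceil T/\delta\rceil$ intervals $[t_j,t_{j+1}]$ of length at most $\delta$. In proving \eqref{eq_stab} we may assume $\eta\le1/4$ and $\|\Delta\Lambda\|_T\le1$. We replace $K$ by $2K+1$. Then every $\eta$-solution with initial profile $Z^0$ and rate at most $\lambda+\tl$ is regular.

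\medskip\noindent\emph{Existence for $d<\infty$.}
Given a measurable path $S$ of nonincreasing sequences in $[0,1]$, form the cavity queue with rates $\lambda\varphi(S_m,S_{m+1})$. Let $\Phi(S)_\ell(t)$ be the probability that its length at time $t$ is at least $\ell$. Coupling two such queues until their arrivals first differ gives $\|\Delta\Phi\|_t\le d^2\int_0^t\lambda(u)\|\Delta S\|_u\,du$. So a power of $\Phi$ is a contraction, and $\Phi$ has a fixed point. For the corresponding queue, the exact identities \eqref{eq_x}--\eqref{eq_xt} give \eqref{eq_S} and \eqref{eq_Z}; the case $\ell=1$ of \eqref{eq_Z} follows on letting $m\to\infty$.

\medskip\noindent\emph{Stability for $d<\infty$ and $\tl=\lambda$.}
Subtract \eqref{eq_Z} at $(t_j,t+r-t_j)$ from \eqref{eq_Z} at $(t,r)$, and treat \eqref{eq_S} likewise. This shows that two $\eta$-solutions, restarted at $t_j$, are $(2\eta+\|\Delta Z\|_{t_j})$-solutions with the common initial profile $Z(t_j,\cdot)$. They remain regular. Case (I) of Proposition \ref{prop_local} and induction on $j$ give $\|\Delta Z\|_T\le C\eta$. Uniqueness follows.

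\medskip\noindent\emph{Stability for $d<\infty$ and general $\tl$.}
By the preceding paragraph, it suffices to compare exact solutions. We change the rate from $\lambda$ to $\tl$ on one interval $[t_j,t_{j+1}]$ at a time. Such a change has no effect before $t_j$, and its effect grows by at most a constant factor after $t_{j+1}$.

On $[t_j,t_{j+1}]$, interpolate by the rates $\lambda_k=\lambda+(k/n)\Delta\lambda$, $0\le k\le n$. For $1\le k\le n-2$, the rates $\lambda_k$ and $\lambda_{k+1}$ are within a factor $2$ of each other. By case (II), their solutions differ by at most $C\|\Delta\Lambda\|_T/n$. For $k=0$ and $k=n-1$, the solution for $\lambda_{k+1}$ is a $(K/n)$-solution for $\lambda_k$, so the difference is at most $C/n$. Summing over $k$ and letting $n\to\infty$ proves \eqref{eq_stab} for finite $d$.

\medskip\noindent\emph{Changing the number of choices.}
Let $2\le d<\infty$, $d\le d'\le\infty$ and $\theta_d=\log d/d$. Let $(Z,D,p)$ be a regular $\eta$-solution for $(d',\tl,Z^0)$. By \eqref{eq_p}, $p_\ell\le S_\ell^d$. Define
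\[
S'_\ell=\min\big\{S_\ell,\ \max(p_\ell,1/d)^{1/d}\big\},\qquad p'_\ell=(S'_\ell)^d .
\]
Then $S'_\ell$ is nonincreasing in $\ell$, and
\[
0\le S_\ell-S_\ell'\le1-d^{-1/d}\le\theta_d,\qquad0\le p_\ell'-p_\ell\le1/d.
\]
Moreover $S'_\ell=S_\ell$ for $\ell\ge L$, because $d^{-1/d}\ge1/2$. Put $Z'_\ell=Z_\ell$ for $\ell\ge L$, and
\[
Z'_\ell=Z_L+\sum_{m=\ell}^{L-1}(S'_m-S'_{m+1})Q_m,\qquad\ell<L.
\]
These are profiles, $\|Z'-Z\|_T\le L\theta_d$, and $Q'_m=Q_m$ whenever $p'_m>p'_{m+1}$. Hence $(Z',D,p')$ is an $(\eta+C\theta_d)$-solution for $(d,\tl,Z^0)$. By \eqref{eq_stab} for finite $d$,
\begin{equation}\label{eq_dd}
\|Z-Z^{[d]}\|_T\le C\big(\eta+\|\Delta\Lambda\|_T+\theta_d\big).
\end{equation}
Taking $Z=Z^{[d']}$ with $d'$ finite shows that $Z^{[d]}$ converges uniformly to a path of profiles $Z^{[\infty]}$, at the rate stated in Theorem \ref{thm_jsq}. Taking $d'=\infty$ and letting $d\to\infty$ in \eqref{eq_dd} gives \eqref{eq_stab}, and hence uniqueness, for JSQ. It remains to show that $Z^{[\infty]}$ is a solution.

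\medskip\noindent\emph{Existence for $d=\infty$.}
Let $S$ and $Q$ be defined from $Z^{[\infty]}$. Along a subsequence, each $p^{[d]}_\ell$ converges weakly-$*$ in $L^\infty[0,T]$ to some $p_\ell$. After a change on a null set, $p$ is ordered and satisfies \eqref{eq_p}. The primitives of $\lambda p_\ell^{[d]}$ converge uniformly.

For $I=D_2^{[d]}+\int_0^\cdot\lambda(1-p_1^{[d]})$, equation \eqref{eq_Z} with $\ell=1$ and $r=0$ is the renewal equation $I=S_1^{[d]}-Z_1^0+I*G$. The renewal function of $G$ is finite, so $D_2^{[d]}$ converges uniformly. By \eqref{eq_S}, so does each $D_\ell^{[d]}$. We can therefore pass to the limit in \eqref{eq_S}. We can also do so in \eqref{eq_Z}, except possibly in its last term when $m=\ell-1\ge1$.

In that term, $Q^{[d]}_m\to Q_m$ where $S_m>S_{m+1}$, and $p_m^{[d]}\to0$ where $S_m<1$. The remaining times form the set $\mathcal O=\{u\le t:S_{m+1}(u)=1\}$. With $\tau=t+r$, it suffices to prove that
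\begin{equation}\label{eq_fresh}
\int_{\mathcal O}\alpha^{[d]}_m(u)\,\big|x^{[d]}_m(u,\tau)-\Gb(\tau-u)x^{[d]}_m(u)\big|\,du\to0.
\end{equation}
We use the cavity queue of $Z^{[d]}$. Fix $0<h<\delta$, and call a service \emph{young} at time $u$ if it began in $((u-h)^+,u]$. Given that the length at time $u$ is $m$ and the service is young, the probability that its deadline exceeds $\tau$ lies between $\Gb(\tau-u+h)$ and $\Gb(\tau-u)/\Gb(h)$. Since $\alpha_m^{[d]}x_m^{[d]}\le\lambda$, the contribution of young services to \eqref{eq_fresh} tends to zero with $h$, uniformly in $d$.

The other contribution is at most the mean number of arrivals in $\mathcal O$ that find length $m$ and a service that is not young. Cover $\mathcal O$, apart from a set of $\lambda\,du$-measure at most $h$, by finitely many intervals $[u_k,u_k+h]$ with $u_k\in\mathcal O$. Each interval contains at most one such arrival, and contains one only if the length at $u_k$ is at most $m$. So the contribution is at most $h+\sum_k(1-S^{[d]}_{m+1}(u_k))$, which tends to $h$ as $d\to\infty$. This proves \eqref{eq_fresh} and both theorems.\qed

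\subsection{Proof of Theorem \ref{thm_conv} and Corollary \ref{cor_chaos}}\label{sec_prob}

Condition on the initial state and the arrival times. We may assume $\ear\le1$, so there are at most $(K+1)N$ arrivals in $(0,T]$. Later arrivals are discarded.

Call a server \emph{long} if its initial queue length exceeds $1/\ein$. As $Z^0_\ell(0)\le K/\ell$, at most $(K+1)N\ein$ servers are long. The others initially hold at most $N\sum_{\ell\le1/\ein}(Z^0_\ell(0)+\ein)\le(K+1)N$ jobs. The number of services begun at one server in $(0,T]$ is dominated by one plus a renewal count, which has finite moments of all orders. These counts can be taken independent across servers. Hence the number $N_{\rm long}$ of services begun at long servers satisfies
\begin{equation}\label{eq_long}
\E\big[((N_{\rm long}-CN\ein)^+)^4\big]\le CN^2 .
\end{equation}

Reveal the randomness in chronological order: a routing choice at each arrival, and a service time at each start of service. For $\ell\ge1$ and a Borel set $B\subset(0,\infty)$, consider the following counts over $(0,T]$:
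\begin{enumerate}
\item[(i)] services with deadline in $B$ that begin at a queue of length at least $\ell$, at a server that is not long;
\item[(ii)] arrivals that join a queue of length $\ell$ whose current deadline is in $B$;
\item[(iii)] arrivals that join an empty queue.
\end{enumerate}
Each count is a sum of indicators. Subtracting their conditional probabilities gives a martingale. Let $M^*$ be the supremum of the absolute values of these martingales over all steps, all $\ell$, and all $B=(\tau,\infty)$ with $\tau\ge0$.

\begin{lemma}\label{lem_mart}
$\E[(M^*)^4]\le CN^2$.
\end{lemma}

\begin{proof}
Let $I_k$ be indicators with conditional probabilities $\pi_k$. Then
\[
\E\Big(\sum\pi_k\Big)^2\le2\,\E\sum_k\pi_k\sum_{j\ge k}I_j\le2\,\E\Big[\sum\pi_k\sum I_k\Big],
\]
so $\E(\sum\pi_k)^2\le4\E(\sum I_k)^2$. Burkholder's inequality \cite{Bur} gives
\begin{equation}\label{eq_bdg}
\E\max_n\Big|\sum_{k\le n}(I_k-\pi_k)\Big|^4\le C\,\E\Big(\sum(I_k-\pi_k)^2\Big)^2\le C\,\E\Big(\sum I_k\Big)^2.
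\end{equation}
This settles (iii). For (i) or (ii), let $n_\ell(B)$ be the count and $M_\ell(B)$ the maximal absolute value of its martingale. Put $n_{\rm tot}=\sum_\ell n_\ell((0,\infty))$. In case (ii), $n_{\rm tot}\le CN$. In case (i), $n_{\rm tot}$ is a sum, over at most $CN$ jobs, of the number of services begun at the job's server while it is present. Each term is dominated by one plus a renewal count. So $\E n_{\rm tot}^2\le CN^2$ in both cases.

We now dominate the deadlines by a sum of independent point processes. Give each arrival and each initially busy server its own i.i.d.\ sequence of service times. This sequence is used throughout the busy period, if any, that its owner initiates. The law of the network is unchanged. For each owner $k$, let $\xi_k$ be the resulting renewal sequence, started at its arrival time or initial deadline and stopped at its first point beyond $T$. The $\xi_k$ are independent, there are at most $CN$ of them, and their sizes have bounded fourth moments. Distinct services have distinct points of $\Xi=\sum_k\xi_k$, counted with multiplicity, as their deadlines. During one service, at most one arrival finds a given length. Therefore $n_\ell(B)\le\Xi(B)$.

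Let $\nu=\E\Xi$, whose total mass satisfies $|\nu|\le CN$, and let $J=\lceil\log_2N\rceil$. Suppose that $j\le J$ and that $\mathcal B$ is a family of disjoint sets, each of $\nu$-measure at most $2^{-j}|\nu|$. Rosenthal's inequality \cite{Ros} states that $\E(\sum Y_k)^4\le C((\sum\E Y_k)^4+\sum\E Y_k^4)$ for independent $Y_k\ge0$. It gives
\begin{equation}\label{eq_Xi}
\E\max_{B\in\mathcal B}\Xi(B)^4\le\sum_{B\in\mathcal B}\E\,\Xi(B)^4\le C(N^42^{-3j}+N)\le CN^42^{-3j}.
\end{equation}
By \eqref{eq_bdg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_level}
\E\sup_{\ell,\,B\in\mathcal B}M_\ell(B)^4\le C\,\E\sum_{\ell,\,B\in\mathcal B}n_\ell(B)^2\le C\,\E\Big[n_{\rm tot}\max_{B\in\mathcal B}\Xi(B)\Big]\le CN^22^{-3j/4}.
\end{equation}

We finish by dyadic chaining. Let $A_j$ be the set of quantiles $\inf\{\tau\ge0:\nu(0,\tau]\ge k2^{-j}|\nu|\}$, $0\le k<2^j$. Its \emph{cells} are the open intervals between consecutive points of $A_j\cup\{\infty\}$. Each has measure at most $2^{-j}|\nu|$. For $\tau\ge0$, let $\tau_j$ be the largest point of $A_j$ not exceeding $\tau$. Then $(0,\tau]$ is the disjoint union of $(\tau_J,\tau]$ and the intervals $(\tau_j,\tau_{j+1}]$, $j<J$.

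As $\tau$ varies, each nonempty interval $(\tau_j,\tau_{j+1}]$ lies in a cell of $A_j$, and each cell contains at most one of them. So \eqref{eq_level} applies to this family. The interval $(\tau_J,\tau]$ lies in a cell $B$ of $A_J$, and its martingale is bounded by $\Xi(B)+M_\ell(B)$. Finally, $(0,\infty)$ is covered by \eqref{eq_level} with $j=0$. Adding $L^4$ norms and using \eqref{eq_Xi} with $j=J$, we obtain
\[
(\E[(M^*)^4])^{1/4}\le C\sqrt N\sum_{j\ge0}2^{-3j/16}+CN^{1/4}\le C\sqrt N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
Let $ND_\ell$ count the departures from queues of length at least $\ell$. For the state seen by an arriving job, define $p_\ell=S_\ell^d$, or $p_\ell=1_{\{S_\ell=1\}}$ if $d=\infty$. The job joins a queue of length $m$ with probability $p_m-p_{m+1}$, and all such queues are equally likely.

Fix $\tau\ge t$. The difference $N\ZN_\ell(t,\tau-t)-N\ZN_\ell(0,\tau)$ counts two kinds of events in $(0,t]$. The first are services begun at length at least $\ell$ with deadline beyond $\tau$. The second, present only for $\ell\ge2$, are arrivals to queues of length $\ell-1$ with deadline beyond $\tau$. We replace these indicators by their conditional probabilities. For $\ell=1$, an arrival to an empty queue at time $u$ then carries the weight $\Gb(\tau-u)$, and we replace its indicator by $1-p_1$ as well. The weights are monotone in $u$, so by summation by parts this last step costs at most $2M^*$. The mass balance for $S_\ell$ is treated in the same way. Thus $\ZN$ satisfies \eqref{eq_Z}--\eqref{eq_S} up to $C(M^*+N_{\rm long})/N$, provided that $\lambda\,du$ is replaced by $dE^{(N)}/N$ and the integrands are evaluated at the states seen by the arriving jobs.

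To obtain an $\eta$-solution we spread out the arrivals, separately on each sample path. Choose $h>0$ so small that no arrival or departure occurs in $(u,u+h]$ for any arrival time $u$. Divide this interval into consecutive equal parts, one for each job arriving at $u$. Let $\tl$ be constant on each part, with integral $1/N$ there, and zero elsewhere. On the part belonging to a job, let $\tilde Z$ be the current profile of the network after removing that job and the later jobs of its batch. Elsewhere let $\tilde Z=\ZN$.

Since $\Lambda$ is continuous, a batch contains at most $2N\ear$ jobs. So $\|\tilde Z-\ZN\|_T\le2\ear$ and $\|\tilde\Lambda-\Lambda\|_T\le3\ear$. On the part belonging to a job, $\tilde Z$ has exactly the lengths and deadlines which that job saw. The integrals against $\tl\,du$ therefore reproduce those against $dE^{(N)}/N$, with two exceptions. The last batch may be incomplete, which costs at most $2\ear$. Also, for $\ell=1$, the argument of $\Gb$ is shifted by at most $h$. The intervals $(u,u+h]$ are disjoint and $\Gb$ has total variation $1$, so this also costs at most $2\ear$.

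Hence $\tilde Z$ is an $\eta$-solution for $(d,\tl,Z^0)$ with
\[
\eta\le\ein+C\ear+C(M^*+N_{\rm long})/N.
\]
Theorem \ref{thm_stab}, Lemma \ref{lem_mart} and \eqref{eq_long} now give \eqref{eq_conv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_chaos}]
We may assume $k\le\sqrt N$. The state at time $t$ is exchangeable. Comparing sampling with and without replacement shows that the probability differs from $\E\prod_j\ZN_{\ell_j}(t,0)$ by at most $k^2/N\le k/\sqrt N$. Now apply Theorem \ref{thm_conv} to each factor.
\end{proof}

\subsection{Proof of Proposition \ref{prop_sharp}}\label{sec_examples}

(a) Let each server start with one job of residual time $2$, and take $\lambda=1/2$ and $T=1$. No job departs. Let $\phi(n)$ be the number of queues of length at least $2$ after $n$ arrivals. The number $\mathsf n$ of arrivals is Poisson with mean $N/2$ and is independent of $\phi$. An arrival increases $\phi$ with probability at least $1-\phi/N$, and $\phi(n)\le n$. Hence
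\[
\operatorname{Cov}(\phi(\mathsf n),\mathsf n)=\frac N2\,\E[\phi(\mathsf n+1)-\phi(\mathsf n)]\ge\frac N4 .
\]
By the Cauchy--Schwarz inequality, $\phi(\mathsf n)=N\ZN_2(1,0)$ has variance at least $N/8$.

(b) Let all service times equal $1$. Take $\lambda=1$, $Z^0_1(r)=(1-r)^+$ and $Z^0_2=0$. For $d=\infty$ the solution is $Z(t,\cdot)=Z^0$, with $D_1(t)=t$, $D_2=0$ and $p_1=0$. In particular $S_1\equiv1$.

For finite $d$ and $t\le1/3$, put $A(t)=\int_0^tS_1^d$. Equations \eqref{eq_Z} and \eqref{eq_S} give $1-S_1=A-D_2$ and $S_2\le A$. In the cavity queue, $D_2'(t)=1-P_{1,1}(0,t)$ and $(1-t)D_2'(t)\le S_2(t)$. Thus $D_2\le A/2$, and $A/2\le1-S_1\le A$. It follows that $A'\ge(1-A)^d$, and so
\[
1-S_1(1/3)\ge\frac12\Big(1-\Big(1+\frac{d-1}3\Big)^{-1/(d-1)}\Big)\ge c\,\frac{\log d}d .
\]
This completes the proof.\qed

\section{Discussion and Future Work}\label{sec_disc}

On a finite horizon, the hydrodynamic PDE approximates the network to order $N^{-1/2}$ over the whole range from random routing to JSQ. The service distribution enters the stability constant only through a time $\delta$ for which $G(\delta)$ is small.

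Our constants grow with $T$, and we make no claim about stationary distributions. We also do not treat the mean virtual waiting time studied in \cite{ALR}. That would require integrability of the profiles and, for JSQ, control of $p$ at a fixed time. Finally, it would be interesting to identify the fluctuations of order $N^{-1/2}$ when $d$ grows with $N$. For exponential service near critical equilibria they are described in \cite{BBD}, where their form depends on the limit of $d/\sqrt N$.

\end{document}
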